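\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Cl}{\mathbb{C}\mathrm{l}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}
\title[Localizing perturbations of basic Dirac operators]{Existence of localizing perturbations of basic Dirac operators on Riemannian foliations}
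\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prokhorenkov and Richardson wrote the basic index of a Dirac operator on a Riemannian foliation as a sum over the critical leaf closures of a nondegenerate perturbation. We extend their formula to degenerate perturbations and prove its converse. Up to multiples and trivial summands, a nondegenerate perturbation with prescribed critical leaf closures exists if and only if the twisted basic indices depend only on the restriction of the twisting bundle to those leaf closures.
\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e--Hopf theorem computes the index of $d+d^{\ast}$ on a closed manifold from the zeros of a vector field $X$. Witten \cite{Wit} obtained it by passing to
\[
d+d^{\ast}+s\,(X^{\flat}\wedge+X\lrcorner)
\]
and letting $s\to\infty$. The theorem has a classical converse, due to Hopf: a connected manifold of Euler characteristic zero carries a vector field without zeros.

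Prokhorenkov and Richardson extended Witten's argument to Dirac-type operators in \cite{PR1}, and to basic Dirac operators $D_b$ on Riemannian foliations in \cite{PR}. The basic Euler characteristic had been treated in \cite{BPR}. The main result of \cite{PR}, Theorem 4.12, assumes that $D_b$ has a \emph{proper perturbation}. This is a basic bundle map $Z$ that anticommutes with Clifford multiplication normal to the leaf closures, vanishes nondegenerately on finitely many leaf closures, and is invertible elsewhere. Once $Z$ has been deformed to ``Clifford form'' near these leaf closures, the index is a sum of signed dimensions of spaces of holonomy invariant vectors.

Two problems remain. First, proper perturbations need not exist \cite[Remark 2.8]{PR}, and one would like to know when they do. Second, the deformation to Clifford form is not always possible. In Example \ref{ex:sphere} there is a proper perturbation, the fibers over the critical leaves have no invariant vectors, and the index is $1$.

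This paper treats both problems. Let $Z$ satisfy the anticommutation condition and be invertible outside finitely many leaf closures $\ell$, where it may be arbitrarily degenerate. Theorem \ref{thm:formula} states that for every twisting bundle $F$,
\begin{equation}\label{eq:main}
\ind_b(D_b\otimes F)=\sum_{\ell}\sum_{\beta}\dim\Big[F_\ell\otimes R_{\ell,\beta}\otimes \Sym(V_\beta^{\ast})\otimes\lambda_{-1}(\mathfrak n_\beta)\Big]^{H_\beta}.
\end{equation}
Here $H$ is the compact isotropy group of $\ell$, acting on the normal space $V$ and on the fiber $F_\ell$. The element $\beta$ runs over a finite subset of the Lie algebra $\mathfrak h$, and $H_\beta$ is its stabilizer. The spaces $V_\beta=V/\ker\beta$ and $\mathfrak n_\beta=\mathfrak h/\mathfrak h_\beta$ carry the complex structures defined by $\beta$. The $R_{\ell,\beta}$ are virtual representations of $H_\beta$ with rational coefficients, obtained from $Z$ near $\ell$. When $Z$ is in Clifford form, only $\beta=0$ is needed and \eqref{eq:main} is the formula of \cite{PR}.

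Our main result, Theorem \ref{thm:main}, is the converse. Let $D_b$ act on the Clifford bundle $E$. A \emph{stabilized multiple} of $E$ is a bundle $E^{\oplus k}\oplus E'\oplus\Pi E'$, where $k\ge1$ and $\Pi$ reverses the grading. For any finite union $C$ of leaf closures, the following are equivalent:
\begin{itemize}
\item $\ind_b(D_b\otimes F)$ depends only on the restriction of $F$ to $C$;
\item a formula \eqref{eq:main} holds with $\ell$ running over $C$;
\item some stabilized multiple of $E$ has a proper perturbation whose critical set is $C$.
\end{itemize}
Thus the hypothesis of \cite{PR} is necessary, in this stable sense, for any localization of the twisted indices at finitely many leaf closures. The case $C=\emptyset$ is an analogue of Hopf's converse. Theorem \ref{thm:closed} gives the corresponding criterion for an arbitrary closed saturated set. No assumption is made on the Molino sheaf, the isotropy groups or the orientation.

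The results have the following limits. Multiples cannot be avoided (Example \ref{ex:points}), and the integral obstruction to an invertible perturbation is a $K$-theory class (Theorem \ref{thm:obstruction}). We do not decide when the summand $E'\oplus\Pi E'$ can be dropped. As with the Clifford form in \cite{PR}, the data $(\beta,R_{\ell,\beta})$ come from a $K$-theoretic normal form. They are not unique, and we give no algorithm for them in general.

The problem of computing the basic index goes back to El Kacimi-Alaoui \cite{EK}. Br\"uning, Kamber and Richardson \cite{BKR} gave a formula with eta invariants. Gorokhovsky and Lott \cite{GL} gave a local formula when the Molino sheaf is abelian and trivial and the isotropy groups are connected. Localization by a \emph{given} perturbation has been studied by Maridakis \cite{Mar} for elliptic operators, with submanifolds as singular sets. For perturbations by orbital vector fields it has been studied by Paradan \cite{Par1}, Braverman \cite{Br}, and Loizides, Rodsphon and Song \cite{LRS}. We know of no earlier existence criterion for foliations.

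The proofs rest on the theory of transversally elliptic symbols of Atiyah and Singer \cite{At}. For abelian $H$, the generators behind \eqref{eq:main} are due to them and to De Concini, Procesi and Vergne \cite{DPV}; see also \cite{Par2}. We also use Segal's induction from Cartan subgroups \cite{Se}, a variant of Kasparov's orbital Clifford algebra \cite{Kas2}, and Berezin--Toeplitz compression.

Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:equiv} we pass to a compact group action and show that twisted indices detect symbols up to torsion. Section \ref{sec:obstruction} identifies the obstruction to the existence of a perturbation. In Section \ref{sec:polarized} we construct the normal forms and realize them by linear perturbations. Section \ref{sec:main} contains the main theorem, and Section \ref{sec:examples} contains examples. Statement numbers in \cite{PR} refer to the arXiv version.

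\section{Basic Dirac operators and their perturbations}\label{sec:prelim}

\subsection{Preliminaries and notation}

Let $(M,\mathcal F)$ be a Riemannian foliation of codimension $q$ on a closed connected manifold, with a bundle-like metric and normal bundle $Q$. A subset is \textbf{saturated} if it is a union of leaf closures. We write $N_x\subset Q_x$ for the orthogonal complement of the leaf closure through $x$. Its dimension varies with $x$.

A \textbf{basic bundle} is a Hermitian bundle with a unitary connection whose curvature is annihilated by contraction with vectors tangent to $\mathcal F$. Sections and endomorphisms are \textbf{basic} if they are parallel along the leaves. A \textbf{Clifford bundle} is a graded basic bundle $E=E^+\oplus E^-$ with a parallel, odd, skew-adjoint action $c$ of $Q$ such that $c(\xi)^2=-|\xi|^2$. Its basic Dirac operator is
\[
D_b=\sum_{i=1}^q c(e_i)\nabla_{e_i}-\tfrac12c(\kappa_b),
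\]
where $\kappa_b$ is the basic part of the mean curvature. It is Fredholm on basic sections \cite{EK}. The index of $D_b^+$ is denoted by $\ind_b(D_b)$, and $D_b\otimes F$ is the operator on $E\otimes F$.

For a compact group $G$, the symbol $K_G$ denotes equivariant $K$-theory with compact supports, $RK_G$ the theory without support conditions, and $j_\ast$ extension by zero from an open set. A graded bundle with an odd self-adjoint endomorphism $\sigma$, invertible off a compact set, defines a class $[\sigma]\in K_G^0$. We put $\lambda_{-1}(U)=\sum(-1)^k\Lambda^kU$, and we extend $\dim[\,\cdot\,]^G$ linearly to virtual representations. On a complexified exterior algebra we use the anticommuting actions $c(v)=v\wedge-v\lrcorner$ and $\hat c(v)=v\wedge+v\lrcorner$.

\subsection{Admissible and proper perturbations}

\begin{definition}
An \textbf{admissible perturbation} of $E$ is a smooth, basic, odd, self-adjoint endomorphism $Z$ such that
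\[
Zc(\xi)+c(\xi)Z=0\qquad\text{for all }x\in M\text{ and }\xi\in N_x.
\]
Its \textbf{singular set} $\Sigma(Z)$ is the set where it is not invertible. It is \textbf{proper} if $\Sigma(Z)$ is a finite union of leaf closures, $Z=0$ on $\Sigma(Z)$, and $|Zv|\ge\kappa\,\mathrm{dist}(x,\Sigma(Z))\,|v|$ near $\Sigma(Z)$ for some $\kappa>0$.
\end{definition}

These are the conditions used in \cite[Sections 2.2, 2.3 and 4.1]{PR}. There the anticommutation serves to make $D_bZ+ZD_b$ bounded on basic sections; see Remark \ref{rem:bounded}.

Let $\Pi E$ be $E$ with the opposite grading and the action $-c$. A perturbation $Z$ of $E$ gives the perturbation $-Z$ of $\Pi E$. The map $J$ that exchanges the summands of $E\oplus\Pi E$ is an invertible admissible perturbation, and it anticommutes with $Z\oplus-Z$. The twisted indices of a stabilized multiple $E^{\oplus k}\oplus E'\oplus\Pi E'$ are $k$ times those of $E$.

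\section{Bundles over foliations and transversally elliptic symbols}\label{sec:equiv}

\subsection{The basic manifold}

We recall the construction of Molino \cite{Mo} and El Kacimi-Alaoui \cite{EK}; see also \cite[Section 3]{BKR}. Let $P\to M$ be the fiber product of the orthonormal frame bundle of $Q$ with the unitary frame bundles of $E^{\pm}$ and of any finite list of further basic bundles. Let $G$ be its structure group. The lifted foliation of $P$ is transversally parallelizable, and its leaf closures are the fibers of an equivariant submersion onto a closed $G$-manifold $W$. Leaf closures of $M$ correspond to orbits in $W$. The bundles on the list become $G$-bundles on $W$, basic sections become invariant sections, and $Q$ becomes $W\times\R^q$.

Conversely, a $G$-bundle on $W$ is a summand of some $W\times U$. It therefore defines a basic subbundle of $P\times_GU$, with the projected connection. From now on all bundles are of this kind, and we use the same letters on $M$ and on $W$. Any given basic bundle is of this kind after enlarging $P$.

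Put $S=\Lambda\R^q\otimes\C$. For a graded representation $U$ of $G$, let $E_U$ be the Clifford bundle $S\otimes U$. Clifford multiplication shows that every Clifford bundle is a quotient, and hence a summand, of some $E_U$.

The standard horizontal vector field of $P$ associated with $v\in\R^q$ descends to a field $\widetilde v$ on $W$. The bundle map
\begin{equation}\label{eq:anchor}
W\times(\R^q\oplus\mathfrak g)\to TW,\qquad (v,\zeta)\mapsto \widetilde v-\zeta_W,
\end{equation}
is onto, and $\widetilde v$ is tangent to the orbit at $w$ exactly when $v\perp N_w$. Hence $a(\eta)=\sum\eta(\widetilde e_i)e_i$ identifies the set $T_G^\ast W$ of covectors conormal to the orbits with the closed set
\[
\N=\{(w,\xi):\xi\in N_w\}\subset W\times\R^q .
\]
On invariant sections, $D_b=\sum c(e_i)\widetilde e_i$ up to a bundle map. This operator is transversally elliptic on $W$, with symbol class $\sigma_E=[ic(\xi)]\in K_G^0(\N)$. So
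\begin{equation}\label{eq:index}
\ind_b(D_b\otimes F)=\ind^G(\sigma_EF),
\end{equation}
where $\ind^G$ is the multiplicity of the trivial representation in the index of \cite{At}.

Call a field of endomorphisms \textbf{$N$-linear} if its value at each $w$ supercommutes with $c(N_w)$. A \textbf{continuous perturbation} over an invariant subset of $W$ is a continuous, invariant, odd, self-adjoint, $N$-linear field.

\begin{lemma}\label{lem:approx}
Let $A\subset W$ be closed and invariant. Every continuous $N$-linear field over $A$ is a uniform limit of restrictions of smooth $N$-linear fields on $W$. Every continuous perturbation over $A$ is a uniform limit of restrictions of admissible perturbations.
\end{lemma}

\begin{proof}
The algebra $\End E_w$ is the graded tensor product of $\Cl(\R^q)$ and its supercommutant, and these supercommutants form a smooth bundle. The $N$-linear endomorphisms of $E_w$ are generated by the supercommutant and $c(N_w^\perp)$. The kernel of \eqref{eq:anchor} is a smooth vector bundle whose fiber at $w$ projects onto $N_w^\perp$. So every $N$-linear endomorphism of a fiber extends to a smooth $N$-linear field. Now use a partition of unity. For the second statement, also average over $G$ and take the odd self-adjoint part.
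\end{proof}

Let $\ell$ be a leaf closure and $w$ a point of the corresponding orbit. Put $H=G_w$ and $V=N_w$, and write $F_\ell$ for the $H$-module $F_w$. The map $x\mapsto\exp(\widetilde x)w$ takes a small ball in $V$ onto a slice, and $|x|$ is the distance to $\ell$. Over the slice, $T_G^\ast W$ is identified with
\[
T_H^\ast V=\{(x,\xi)\in V\times V:\xi\perp\mathfrak hx\}.
\]
The map $a$ is given there by a smooth equivariant family of linear maps $a_x:V\to\R^q$, and $a_0$ is the inclusion. Let $a_x=u_xA_x$ be the polar decomposition. The maps $c(u_xv)$ make $E$ a bundle of $\Cl(V)$-modules over the slice. After trivializing this bundle equivariantly, we have
\begin{equation}\label{eq:slice}
c(a_x\xi)=c(A_x\xi)\ \text{ on }E_\ell,\qquad A_x=A_x^\ast=1+O(|x|).
\end{equation}

\subsection{Subgroups}

Let $X$ be a $G$-manifold, with moment map $\mu:T^\ast X\to\mathfrak g^\ast$, so that $T_G^\ast X=\mu^{-1}(0)$. We use four properties of the index on $K_G^0(T_G^\ast X)$; see \cite[Lectures 3 and 4]{At} and \cite[Section 2]{Par2}.
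\begin{enumerate}
\item[(I1)] It is preserved by extension by zero from invariant open sets.
\item[(I2)] Under $K_G^0(T_G^\ast(G\times_LX))=K_L^0(T_L^\ast X)$, the $G$-index is induced from the $L$-index. In particular, $\ind^G=\ind^L$.
\item[(I3)] It is multiplicative for exterior products with elliptic classes.
\item[(I4)] It is preserved by the direct image $i_!$ of an equivariant embedding.
\end{enumerate}

Let $L\subset G$ be closed and let $b\in K_L^0(\mathfrak l^\perp)=K_G^0(T^\ast(G/L))$. Write $b_0\in R(L)$ for the restriction of $b$ to the origin. For a locally compact $G$-space $\Omega$, the index of families \cite{AS} gives a map
\[
\pi_b:K_L^0(\Omega)=K_G^0(G/L\times\Omega)\to K_G^0(\Omega).
\]
It commutes with multiplication by $G$-bundles. Also $\pi_b(r\sigma)=\pi_b(r)\sigma$ for $r\in R(L)$ and $\sigma\in K_G^0(\Omega)$, where $\pi_b(r)\in R(G)$.

When $b$ is the de Rham symbol, we call $\pi_b$ \textbf{de Rham induction}. When $L=G_\beta$ is the stabilizer of $\beta\in\mathfrak g$, the space $G/L$ is a finite union of flag manifolds. Its holomorphic tangent space is $\mathfrak n_\beta=\mathfrak g/\mathfrak g_\beta$, with the complex structure $\operatorname{ad}\beta/|\operatorname{ad}\beta|$. For the Dolbeault symbol $b$ we then write $\pi_\beta=\pi_b$. In this case $b_0=\lambda_{-1}(\mathfrak n_\beta)$, which is a unit times $\lambda_{-1}(\mathfrak n_\beta^\ast)$. Moreover, $\pi_\beta(r\lambda_{-1}(\mathfrak n_\beta^\ast))$ is the de Rham induction of $r$.

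\begin{lemma}\label{lem:subgroup}
There is a homomorphism $\rho_b:K_L^0(T_G^\ast X)\to K_L^0(T_L^\ast X)$, commuting with multiplication by $L$-bundles on $X$, such that
\begin{enumerate}
\item[(a)] the restriction of $\rho_b(\alpha)$ to $T_G^\ast X$ is $b_0\alpha$;
\item[(b)] if $\alpha$ is the restriction of $\alpha'\in K_L^0(T_L^\ast X)$, then $\rho_b(\alpha)=b_0\alpha'$;
\item[(c)] $\ind^L\rho_b(\alpha)=\ind^G\pi_b(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_1$ be another $G$-manifold, with moment map $\mu_1$. For $0\le t\le1$ put
\[
\Omega_t=\{t\mu_1+\mu=0\}\subset T^\ast X_1\times T^\ast X .
\]
Then $\Omega_0=T^\ast X_1\times T_G^\ast X$. By scaling, the part of the family with $t>0$ is $T_G^\ast(X_1\times X)\times(0,1]$, which has zero $K$-theory. So every class on $\Omega_0$ extends uniquely over the family and specializes to a class on $T_G^\ast(X_1\times X)$. By uniqueness, specialization commutes with direct images in $X_1$, and it takes a product class to the exterior product in (I3).

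Take $X_1=G/L$, so that $\Omega_t=G\times_LT_L^\ast X$ for $t>0$. Define $\rho_b(\alpha)$ as the specialization of $b\alpha$. Concretely, one extends $\alpha$ to a neighborhood of $T_G^\ast X$ in $T_L^\ast X$, and multiplies it by the pullback of $b$ under $-\mu/t:T_L^\ast X\to\mathfrak l^\perp$ for small $t$. This gives (a), and (b) follows by contracting $\mu$ to zero.

For (c), embed $G/L$ in a representation $U$. By the index theorem for families, $i_!(b\alpha)$ is the product of $\pi_b(\alpha)$ with the Bott class of $T^\ast U$. Specialize, and apply (I2), (I3) and (I4).
\end{proof}

\subsection{Detecting symbols by twisted indices}

The next proof combines the induction over strata of \cite{At} with the Euler class argument of Atiyah and Bott \cite{AB}.

\begin{proposition}\label{prop:detect}
Let $X$ be a closed $G$-manifold and $\sigma\in K_G^0(T_G^\ast X)$. If $\ind^G(\sigma F)=0$ for all $G$-bundles $F$, then $\sigma$ has finite order.
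\end{proposition}

\begin{proof}
\emph{Reduction to a torus.} By (I2) we may assume $G=U(n)$. Let $T$ be a maximal torus and $b$ the Dolbeault symbol of $G/T$. For $r\in R(T)$, Lemma \ref{lem:subgroup}(c) gives
\[
\ind^T(\rho_b(\sigma)rF)=\ind^G(\sigma\pi_b(r)F)=0 .
\]
The products $rF$ span $K_T^0(X)$, by the projective bundle theorem. If the proposition holds for $T$, then $\rho_b(\sigma)$ has finite order. So does $b_0\sigma$, by Lemma \ref{lem:subgroup}(a). Multiplying by a unit and applying $\pi_b$, we find that $\chi(G/T)\sigma=n!\,\sigma$ has finite order.

Now let $G=T$, and let $X_{\mathfrak s}$ be the stratum of points with isotropy algebra $\mathfrak s$. We prove the statement for each stratum, and then for each open union of strata. By equivariant triangulation \cite{Il}, these sets have the equivariant homotopy type of finite complexes.

\emph{One stratum.} Write $T=T_1\times T_2$ with $T_1=\exp\mathfrak s$. The groups $K_T^0(T_T^\ast X_{\mathfrak s})$ and $RK_T^0(X_{\mathfrak s})$ are direct sums over the characters of $T_1$. So we may assume that the isotropy groups are finite, and then $\ind^T$ is the index on the orbifold $X_{\mathfrak s}/T$. By Kawasaki's theorem \cite{Kaw,Ve}, it is the integral of $\mathrm{ch}(\sigma)\mathrm{ch}(F)$ times an invertible class over the cotangent bundle of the inertia orbifold. After tensoring with $\C$, the Chern character maps the two $K$-groups isomorphically onto the even cohomology of this oriented orbifold, with and without compact supports \cite{AR}. The statement now follows from Poincar\'e duality.

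\emph{Induction.} Let $X'$ be an open union of strata, and let $\mathfrak s$ be maximal among its isotropy algebras. Then $i:X_{\mathfrak s}\to X'$ is a closed embedding. Put $X''=X'\setminus X_{\mathfrak s}$. A generic $\beta\in\mathfrak s$ gives the normal bundle $\nu$ a complex structure with positive weights. Grade $RK_T^\ast(X_{\mathfrak s})$ by the weight of $\beta$. The Euler class of $\nu$ is $1$ plus terms of negative weight, so it is not a zero divisor. Hence the Gysin map $i_\ast:RK_T^\ast(X_{\mathfrak s})\to RK_T^\ast(X')$ is injective, and $RK_T^0(X')\to RK_T^0(X'')$ is onto.

Suppose that $\sigma\in K_T^0(T_T^\ast X')$ pairs to zero with all bundles. Over $X_{\mathfrak s}$ we have $T_T^\ast X'=T_T^\ast X_{\mathfrak s}\oplus\nu^\ast$. So the restriction of $\sigma$ is the product of a class $\sigma'\in K_T^0(T_T^\ast X_{\mathfrak s})$ with a Thom class of $\nu^\ast$. The class $i_\ast F$ is $F$ times a Thom class of $\nu$ and is supported on $X_{\mathfrak s}$. Therefore $\sigma\cdot i_\ast F$ depends only on the restriction of $\sigma$, and equals $\sigma'F$ times a Thom class of $\nu\oplus\nu^\ast$. This is $i_!(u\sigma'F)$, for a unit $u$ independent of $F$.

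By (I4) and the case of one stratum, $\sigma'$ has finite order. So a multiple of $\sigma$ equals $j_\ast\sigma''$ with $\sigma''\in K_T^0(T_T^\ast X'')$. By (I1) and the surjectivity above, $\sigma''$ pairs to zero with all bundles on $X''$. It has finite order by induction on the number of strata.
\end{proof}

\begin{corollary}\label{cor:support}
Let $C\subset W$ be closed and invariant, and let $\sigma\in K_G^0(\N)$. Suppose that $\ind^G(\sigma\phi)=0$ for every $\phi\in K_G^0(W)$ that vanishes on a neighborhood of $C$. Then, for every invariant open $O\supset C$, the restriction of $\sigma$ to $\N|_{W\setminus O}$ has finite order.
\end{corollary}

\begin{proof}
Choose a smooth invariant function $f$ that is negative on $C$, positive off $O$, and has $0$ as a regular value. Let $X=\{(w,t):t^2=f(w)\}$, a closed hypersurface of $W\times\R$. Let $e$ generate $K^1(\R)$, and consider $\widetilde\sigma=\sigma\cdot e(\tau)$ on
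\[
T_G^\ast(W\times\R)=\N\times\R_t\times\R_\tau .
\]
Over $X$ this set is $T_G^\ast X\times\R$. So $\widetilde\sigma|_X=\sigma_X\cdot e$ for some $\sigma_X\in K_G^0(T_G^\ast X)$.

Let $F$ be a $G$-bundle on $X$. Multiply it by $e$ in the normal coordinate of a thin collar of $X$. This gives a class in $K_G^1(W\times\R)$, which has the form $\phi\cdot e(t)$ with $\phi$ vanishing near $C$. Multiply this class by $\widetilde\sigma$, and compute the index in the collar and in $W\times\R$. By (I1) and (I3),
\[
\ind^G(\sigma_XF)=\pm\ind^G(\sigma\phi)=0 .
\]
Proposition \ref{prop:detect} shows that $\widetilde\sigma|_X$ has finite order. Restrict it to the graph of $\sqrt f$ over $W\setminus O$.
\end{proof}

\section{Localization and its converse}

\subsection{The obstruction to a perturbation}\label{sec:obstruction}

For a continuous perturbation $Z$, put $\sigma_Z=ic(\xi)+Z$. On $\N$ we have $\sigma_Z^2=|\xi|^2+Z^2$.

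Let $B\subset A$ be closed invariant subsets of $W$, and let $Z$ be defined over $A$ and invertible over $B$. Then $\sigma_Z$ defines a class
\[
\tau(Z)\in K_G^0(\N|_{A\setminus B}).
\]
It depends only on $Z|_B$, since continuous perturbations form a vector space. In particular, if $Z$ is defined on $W$ and $O$ is an invariant open set whose boundary misses $\Sigma(Z)$, we get a class $\tau(Z,O)\in K_G^0(\N|_O)$.

\begin{proposition}\label{prop:local}
If $\Sigma(Z)$ is contained in the union of disjoint invariant open sets $O_i$, then $\sigma_E=\sum j_\ast\tau(Z,O_i)$ and
\[
\ind_b(D_b\otimes F)=\sum_i\ind^G\big(\tau(Z,O_i)\cdot F|_{O_i}\big).
\]
\end{proposition}

\begin{proof}
The symbols $\sigma_{tZ}$ join $\sigma_E$ to $\sigma_Z$, which is invertible outside the zero section over $\Sigma(Z)$. Apply \eqref{eq:index} and (I1).
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $Z$ be a continuous perturbation of $E$ over $A$ that is invertible over $B$. Then $\tau(Z)=0$ if and only if, for some $U$, the bundle $E\oplus E_U\oplus\Pi E_U$ has an invertible continuous perturbation over $A$ that equals $Z\oplus J$ over $B$.
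\end{theorem}

\begin{proof}
The condition is sufficient because $\tau$ depends only on the values over $B$. We prove that it is necessary in two steps.

\emph{Step 1.} For a locally closed invariant set $O$, let $\mathcal B(O)$ be the graded $G$-$C^\ast$-algebra of continuous $N$-linear fields of endomorphisms of $S$ over $O$ that vanish at infinity. By Lemma \ref{lem:approx}, restriction to a relatively closed subset is onto. The operator $ic(\xi)(1+|\xi|^2)^{-1/2}$ on $C_0(\N|_O,S)$ supercommutes with $\mathcal B(O)$. It therefore defines an element of $KK^G(\mathcal B(O),C_0(\N|_O))$, and hence a map
\[
\theta_O:KK^G_\ast(\C,\mathcal B(O))\to K_G^\ast(\N|_O).
\]
The cycle is $C_0(O)$-linear, so these maps are compatible with the exact sequences of closed subsets.

If $\dim N_w$ is constant on $O$, then $N$ is a vector bundle and $S=\Lambda N\hot\Lambda N^\perp$. The algebra $\mathcal B(O)$ consists of the sections of $\hat c(\Cl N)\hot\End(\Lambda N^\perp)$. So $\theta_O$ is the composition of a Morita equivalence with Kasparov's Thom isomorphism \cite[\S5]{Kas1}. The sets $\{\dim N_w\ge k\}$ are closed. By the five lemma, $\theta_O$ is an isomorphism for every $O$.

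\emph{Step 2.} Let $O=A\setminus B$. Extend $|Z|^{-1/2}$ from $B$ to a positive, invertible, even, invariant, $N$-linear field $h$ over $A$. Replacing $Z$ by $hZh$, we may assume that $Z^2=1$ over $B$.

The fields of maps $S\to E$ that supercommute with $c(N_w)$ and vanish at infinity on $O$ form a Hilbert $\mathcal B(O)$-module $\mathcal E$. Since $E$ is a summand of some $E_U$, the compact operators on $\mathcal E$ are the $N$-linear fields on $E$ that vanish over $B$. So $(\mathcal E,Z)$ is a Kasparov module. Its image under $\theta_O$ is $\tau(Z)$, because $Z$ anticommutes with $c(\xi)$. By Step 1 its class is zero.

By \cite[\S6]{Kas1}, the sum of $(\mathcal E,Z)$ and some degenerate module is operator homotopic to a degenerate module. We may take all the operators to be invariant and self-adjoint. Add also the opposite of the first degenerate module, and use the equivariant stabilization theorem. We may then assume that the added module is $(\mathcal H\oplus\Pi\mathcal H,J)$, where $\mathcal H$ is the completed union of the modules of the bundles $E_U$.

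Modulo compact operators, the homotopy is a path of odd self-adjoint unitaries. Two nearby ones, $T$ and $T'$, are conjugate by the unitary part of $1+T'T$. This unitary is close to $1$, so it lifts to an invariant even unitary. Hence $Z\oplus J$ is conjugate, modulo compact operators, to an odd self-adjoint unitary. In other words, $(Z\oplus J)+k$ is invertible for some invariant, odd, self-adjoint, compact $k$.

Replace $k$ by its compression to $E\oplus E_U\oplus\Pi E_U$, with $U$ large. The operator stays invertible and becomes block diagonal. Its finite block is the required perturbation.
\end{proof}

\begin{theorem}\label{thm:closed}
For a closed saturated set $C\subset M$, the following are equivalent.
\begin{enumerate}
\item $\ind_b(D_b\otimes F_1)=\ind_b(D_b\otimes F_2)$ whenever the basic bundles $F_1$ and $F_2$ are isomorphic over a saturated neighborhood of $C$.
\item For every saturated open $O\supset C$, some stabilized multiple of $E$ has an admissible perturbation that is invertible outside $O$.
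\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:local} shows that (2) implies (1). Assume (1). A class in $K_G^0(W)$ that vanishes near $C$ is the difference of two bundles that are isomorphic near $C$. By Corollary \ref{cor:support}, some $k\sigma_E$ vanishes over $W\setminus O$. Apply Theorem \ref{thm:obstruction} to $E^{\oplus k}$ with $A=W\setminus O$, $B=\emptyset$ and $Z=0$. Then use Lemma \ref{lem:approx}.
\end{proof}

\subsection{Polarized forms and linear models}\label{sec:polarized}

In this section $H$ is any compact Lie group and $V$ is an orthogonal representation. A \textbf{module} is a finite-dimensional graded unitary $H$-module with an equivariant Clifford action of $V$. Let $\{\zeta_j\}$ be an orthonormal basis of $\mathfrak h$ for an invariant inner product.

\begin{definition}
A \textbf{linear model} on a module is a map
\begin{equation}\label{eq:model}
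Y(x)=Y'(x)+\sum_jic(\zeta_jx)\Phi_j
\end{equation}
that is invertible for $x\neq0$ and has the following form. The map $Y'$ is linear and equivariant, and its values are odd, self-adjoint and anticommute with $c(V)$. The $\Phi_j$ are even, self-adjoint and commute with $c(V)$, and $\sum\zeta_j\otimes\Phi_j$ is invariant.
\end{definition}

Such a $Y(x)$ anticommutes with $c(\xi)$ whenever $\xi\perp\mathfrak hx$. We write $[Y]\in K_H^0(T_H^\ast V)$ for the class of $ic(\xi)+Y(x)$. Linear models are closed under direct sums, under $\Pi$, and under tensor products with graded representations. So their classes form an $R(H)$-submodule.

For $\beta\in\mathfrak h$, write $V=V^\beta\oplus V_\beta$ with $V^\beta=\ker\beta$. Give $V_\beta$ the complex structure $\beta/|\beta|$, and let $x^0$ be the component of $x$ in $V^\beta$. On
\[
E_\beta=(\Lambda V^\beta\otimes\C)\hot\Lambda^{0,\ast}V_\beta^\ast
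\]
define the \textbf{polarized form}
\[
Y_\beta(x)=\hat c(x^0)-ic(\beta x).
\]
It is a linear model for $H_\beta$. Its class $\vartheta_\beta$ has index $\Sym(V_\beta^\ast)$; see \cite[Lecture 8]{At} and \cite[Section 5]{Par1}. In analytic terms \cite{Br}, this is the $L^2$ kernel of $\sum c(e_i)\partial_i+Y_\beta$, which is spanned by holomorphic polynomials on $V_\beta$ times a Gaussian.

For $R\in R(H_\beta)$, put
\[
\vartheta(\beta,R)=\pi_\beta\big(R\,\vartheta_\beta|_{T_H^\ast V}\big)\in K_H^0(T_H^\ast V).
\]
By parts (b) and (c) of Lemma \ref{lem:subgroup}, every $F\in R(H)$ satisfies
\begin{equation}\label{eq:blattner}
\ind^H\big(\vartheta(\beta,R)F\big)=\dim\Big[F\otimes R\otimes\Sym(V_\beta^\ast)\otimes\lambda_{-1}(\mathfrak n_\beta)\Big]^{H_\beta}.
\end{equation}
The invariant space is finite dimensional, because the weights of $\beta$ on $\Sym^k(V_\beta^\ast)$ tend to $-\infty$ with $k$.

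The next lemma is essentially contained in \cite{At,DPV}. We derive the form we need from the theorem that, for a compact abelian group $\Gamma$, the index is injective on $K_\Gamma^0(T_\Gamma^\ast V)$; see \cite{DPV} and \cite[Theorem 1.1]{Par2}. Call $\beta$ \textbf{generic} if $\exp(\R\beta)$ is dense in the identity component $\Gamma^0$.

\begin{lemma}\label{lem:abelian}
If $\Gamma$ is compact and abelian, the classes $\vartheta_\beta$ with $\beta$ generic generate $K_\Gamma^0(T_\Gamma^\ast V)$ over $R(\Gamma)$.
\end{lemma}

\begin{proof}
Write $V$ as the sum of $V^{\Gamma^0}$ and complex lines, and use induction on the number of lines. If there are none, the statement is Bott periodicity.

Otherwise let $V=V'\oplus\C_\chi$, where the character $\chi$ is nontrivial on $\Gamma^0$. The part of $T_\Gamma^\ast V$ over $V'$ is $T_\Gamma^\ast V'\times\C_\chi$. There $\vartheta_\beta$ restricts to the corresponding class for $V'$ times a Thom class. By induction, it suffices to treat classes that come from the open set
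\[
V'\times(\C_\chi\setminus0)=\Gamma\times_{\Gamma'}(V'\times\R),\qquad \Gamma'=\ker\chi .
\]
By induction and (I2), the index of such a class is an $R(\Gamma)$-combination of series
\[
\Sym\big((V'_\beta)^\ast\big)\sum_{k\in\mathbb Z}\chi^k,\qquad \beta\text{ generic for }\Gamma' .
\]
Choose $\beta_\pm$ generic for $\Gamma$, close to $\beta$, and on opposite sides of $\ker d\chi$. Multiplying the index of $\vartheta_{\beta_\pm}$ by the Euler classes of the lines of $V'$ fixed by $\beta$ cancels their geometric series. What remains is
\[
\Sym\big((V'_\beta)^\ast\big)\sum_{k\ge0}\chi^{\mp k}.
\]
So the series above is the index of an $R(\Gamma)$-combination of $\vartheta_{\beta_+}$ and $\vartheta_{\beta_-}$. Injectivity of the index completes the proof.
\end{proof}

\begin{theorem}\label{thm:span}
The classes $\vartheta(\beta,R)$ span $K_H^0(T_H^\ast V)\otimes\Q$.
\end{theorem}

\begin{proof}
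It suffices to work with complex coefficients. Let $\mathcal P$ be the span, which is a module over $R(H)\otimes\C$, and fix a class $\sigma$. Each component of $H$ contains an element $g$ that topologically generates a Cartan subgroup $\Gamma$, that is, one of finite index in its normalizer \cite{Se}.

Let $L$ be the centralizer of $\Gamma^0$. Then $L=H_\beta$ for every $\beta$ that is generic for $\Gamma$. Fix one such element $\beta_0$, and put $\mathfrak n=\mathfrak n_{\beta_0}$ and $\mathfrak m=\mathfrak l/\operatorname{Lie}\Gamma$. The element $g$ fixes no nonzero vector of $\mathfrak n\oplus\mathfrak m$, and $\Gamma^0$ acts trivially on $\mathfrak m$.

Let $b\in K_\Gamma^0(\mathfrak n\oplus\mathfrak m)$ be the product of the Dolbeault symbol of $\mathfrak n$ and the de Rham symbol of $\mathfrak m$. Apply Lemma \ref{lem:abelian} to $\rho_b(\sigma)$ and restrict to $T_H^\ast V$. By Lemma \ref{lem:subgroup}(a),
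\begin{equation}\label{eq:cartan}
\lambda_{-1}(\mathfrak n)\,\lambda_{-1}(\mathfrak m\otimes\C)\,\sigma=\sum_\beta u_\beta\vartheta_\beta\quad\text{in }K_\Gamma^0(T_H^\ast V),
\end{equation}
with $u_\beta\in R(\Gamma)$ and $\beta$ generic.

Let $e\in R(\Gamma)\otimes\C$ be the characteristic function of $g\Gamma^0$. On this coset the character of $\lambda_{-1}(\mathfrak m\otimes\C)$ is a nonzero constant. So there is $u\in R(\Gamma)\otimes\C$ such that $u$ times the left side of \eqref{eq:cartan} is $e\lambda_{-1}(\mathfrak n^\ast)\sigma$. Multiply \eqref{eq:cartan} by $u$, apply de Rham induction $\delta$ from $\Gamma$ to $L$, and then apply $\pi_{\beta_0}$. Each $\vartheta_\beta$ is $L$-equivariant, so
\[
f\sigma=\sum_\beta\pi_{\beta_0}\big(\delta(uu_\beta)\vartheta_\beta\big),
\]
where $f$ is the de Rham induction of $\delta(e)$ from $L$ to $H$. The Dolbeault symbols defined by $\beta_0$ and by $\beta$ differ by a unit of $R(L)$. Hence $f\sigma\in\mathcal P$.

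By the Lefschetz formula, the de Rham induction of a class function $r$ has the value $\sum\chi(X_i)\,r(y_i^{-1}hy_i)$ at $h$. Here the $X_i$ are the components of the fixed set of $h$ in the coset space, and $y_i$ represents a point of $X_i$. Each $X_i$ is a compact homogeneous space, so $\chi(X_i)\ge0$. Thus $f$ takes nonnegative integer values and is locally constant. The base points of $L/\Gamma$ and $H/L$ are isolated fixed points of $g$, so $f(g)\ge1$.

Now sum these functions $f$ over the components of $H$. The result is a positive, locally constant class function, hence a unit of $R(H)\otimes\C$. Therefore $\sigma\in\mathcal P$.
\end{proof}

When $H/H_\beta$ has positive dimension, $\vartheta(\beta,R)$ is defined by a family of elliptic operators. The next theorem replaces this family by a single finite matrix that is linear in $x$.

\begin{theorem}\label{thm:linear}
Every $\vartheta(\beta,R)$ is the class of a linear model. Consequently, every element of $K_H^0(T_H^\ast V)$ has a positive multiple that is the class of a linear model.
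\end{theorem}

\begin{proof}
Put $L=H_\beta$. The line bundle $\mathcal L=H\times_L\det\mathfrak n_\beta$ is the anticanonical bundle of $H/L$, and it is positive. It is a summand of the trivial bundle whose fiber is some representation $U$ of $H$. So $\lambda_{-1}(U^\ast\otimes\mathcal L)=0$, which expresses $1$ as an $R(H)$-combination of positive powers of $\mathcal L$. By taking powers of this identity, we may use only arbitrarily high powers of $\mathcal L$. It therefore suffices to treat $\vartheta(\beta,R\otimes\mathcal L^k)$, for a fixed representation $R$ and all large $k$.

Let $\mathcal E=H\times_L(E_\beta\otimes R)$. Transporting $c$ and $Y_\beta$ by $h$ gives the fiber over $hL$ an action $c$ of $V$ and endomorphisms $Y(x)$. These have the form \eqref{eq:model}, with
\[
\Phi_j=-\langle\Ad_h\beta,\zeta_j\rangle .
\]
There is $\kappa>0$ with $Y(x)^2\ge\kappa^2|x|^2$. By averaging over $\mathrm{Pin}(V)$, choose an invariant unitary connection on $\mathcal E$ for which every $c(v)$ is parallel.

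Let $D_k$ be the spin$^c$ Dirac operator on $\Lambda^{0,\ast}\hot\mathcal E\otimes\mathcal L^k$. It anticommutes with $c(V)$, and
\[
\|D_kY(x)+Y(x)D_k\|\le C|x|
\]
with $C$ independent of $k$. Our class is the index of the family
\[
\mathcal D(x,\xi)=D_k+ic(\xi)+Y(x),\qquad(x,\xi)\in T_H^\ast V,
\]
which satisfies $\mathcal D^2\ge|\xi|^2+\kappa^2|x|^2-C|x|$.

By \cite[Theorem 1.1]{MM}, there is $\delta>0$ such that the nonzero spectrum of $D_k^2$ lies above $\delta k$ for all large $k$. Let $p$ be the projection onto $\ker D_k$. It commutes with $c(V)$. Since $D_kYp=(D_kY+YD_k)p$, the off-diagonal part
\[
Y^{o}=pY(1-p)+(1-p)Yp
\]
has norm at most $C|x|/\sqrt{\delta k}$. For large $k$ this is at most $\kappa|x|/2$. The families $\mathcal D-tY^o$, $0\le t\le1$, are then invertible outside a fixed compact set. Moreover, $Y^d=Y-Y^o$ satisfies $(Y^d)^2\ge\kappa^2|x|^2/4$.

On the range of $1-p$, the square of $\mathcal D-Y^o$ is at least
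\[
\delta k+\kappa^2|x|^2/4-C|x|,
\]
which is positive for all $x$ once $k$ is large. So the class is represented by $ic(\xi)+pY(x)p$ on $\ker D_k$. The map $pYp$ is invertible for $x\ne0$. It has the form \eqref{eq:model}, with coefficients $pY'p$ and $p\Phi_jp$.

The last statement follows from Theorem \ref{thm:span}.
\end{proof}

We also need some facts about modules. Parts (a) and (b) of the next lemma belong to the equivariant Atiyah--Bott--Shapiro theorem; compare \cite{Kar}. For a module $E$, let $\epsilon(E)=[ic(\xi)]\in K_H^0(V)$.

\begin{lemma}\label{lem:modules}
\begin{enumerate}
\item[(a)] Every element of $K_H^0(V)$ has the form $\epsilon(E)$.
\item[(b)] If $\epsilon(E)=0$, then $E\cong\Pi E$.
\item[(c)] The map $\xi\mapsto-\xi$ acts on $K_H^1(V)$ as $-1$. If $\dim V$ is even and $H$ preserves the orientation, then $K_H^1(V)=0$.
\item[(d)] $E\otimes\Lambda V\cong\Lambda V\otimes E$, where on each side $V$ acts on the first factor.
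\end{enumerate}
\end{lemma}

\begin{proof}
By the Thom isomorphism, $K_H^0(V)=KK^H(\C,\Cl V)$. A cycle is an odd self-adjoint Fredholm operator that supercommutes with $\Cl V$. It is equivalent to its kernel, which gives (a). The nonzero eigenspaces of its square are isomorphic to their opposites. So the virtual module $\ker-\Pi\ker$ is a homotopy invariant, which gives (b).

For (c), apply (a) to $K_H^1(V)=K_H^0(V\oplus\R)$. Conjugation by the grading shows that each $\epsilon(E)$ is invariant under the antipodal map of $V\oplus\R$. The reflection of $\R$ acts as $-1$, and the first claim follows. In the oriented even case, the volume element of $V\oplus\R$ times the grading is odd, invariant and invertible, and it anticommutes with $c$. So $\epsilon(E)=0$.

For (d), the space $E\hot\Lambda V$ carries two anticommuting actions $c_1$ and $c_2$. They are joined by the actions $c_1\cos t+c_2\sin t$, and modules are rigid.
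\end{proof}

\subsection{The local formula and the main theorem}\label{sec:main}

Let $\ell$ be a leaf closure that is isolated in $\Sigma(Z)$. Taking for $O$ a small tube around $\ell$ gives the \textbf{local class}
\[
\tau(Z,\ell)\in K_G^0(\N|_O)=K_H^0(T_H^\ast V).
\]
If $Z$ vanishes nondegenerately on $\ell$, with derivative $Y$ on the slice, then $\tau(Z,\ell)$ is the class of $ic(\xi)+Y(x)$. Indeed, letting $x\to0$ along rays shows that $Y(x)$ anticommutes with $c(\xi)$ on $T_H^\ast V$. By \eqref{eq:slice}, the two symbols differ by $O(|x|^2+|x||\xi|)$.

\begin{theorem}\label{thm:formula}
Let $Z$ be an admissible perturbation whose singular set is a finite union of leaf closures $\ell$. Each local class is a finite sum
\[
\tau(Z,\ell)=\sum_\beta\vartheta(\beta,R_{\ell,\beta}),\qquad R_{\ell,\beta}\in R(H_\beta)\otimes\Q,
\]
in rational $K$-theory. For any such decomposition, formula \eqref{eq:main} holds for every $F$. Each inner sum in \eqref{eq:main} is an integer that depends only on $F_\ell$ and on $Z$ near $\ell$. If $H$ is abelian, the $R_{\ell,\beta}$ may be taken in $R(H)$.
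\end{theorem}

\begin{proof}
The decomposition is Theorem \ref{thm:span}, or Lemma \ref{lem:abelian} in the abelian case. By Proposition \ref{prop:local} and (I2), the index is $\sum_\ell\ind^H(\tau(Z,\ell)F_\ell)$. Apply \eqref{eq:blattner}.
\end{proof}

\begin{remark}
In Clifford form, $Y=\sum x_jZ_j$, where the $Z_j$ are involutions that anticommute with each other and with $c(V)$. Then $E_\ell=\Lambda V\otimes R$ and $Y=\hat c(x)\otimes1$. The space $R$ is the intersection of the negative eigenspaces of the operators $c(e_j)Z_j$. So $\tau(Z,\ell)=\vartheta(0,R)$, and the contribution of $\ell$ to $\ind_b(D_b)$ is $\dim[R]^H$. This is the formula of \cite[Theorem 4.12]{PR}.
\end{remark}

\begin{theorem}\label{thm:main}
Let $D_b$ be the basic Dirac operator of a Clifford bundle $E$. Let $C$ be a finite, possibly empty, union of leaf closures $\ell$. The following are equivalent.
\begin{enumerate}
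\item $\ind_b(D_b\otimes F)$ depends only on the isotropy representations $F_\ell$, $\ell\subset C$.
\item There are finitely many $R_{\ell,\beta}\in R(H_\beta)\otimes\Q$, $\ell\subset C$, such that \eqref{eq:main} holds for all $F$.
\item Some stabilized multiple of $E$ has an admissible perturbation that is invertible outside $C$.
\item Some stabilized multiple $E^{\oplus k}\oplus E'\oplus\Pi E'$ has a proper perturbation $Z$ with $\Sigma(Z)=C$.
\end{enumerate}
Suppose in addition that, at each $\ell\subset C$, the space $V$ is even dimensional and $H$ preserves its orientation. Then, given any formula as in (2), one can choose $Z$ in (4) so that its contribution at each $\ell$ is $k$ times the given one.
\end{theorem}

\begin{proof}
The implications (4)$\Rightarrow$(3) and (2)$\Rightarrow$(1) are clear, and (3)$\Rightarrow$(2) is Theorem \ref{thm:formula}. We prove (1)$\Rightarrow$(4).

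\emph{Step 1: local models.} By Corollary \ref{cor:support}, a multiple of $\sigma_E$ vanishes outside disjoint open tubes around the $\ell\subset C$. It is therefore a sum of classes extended by zero from these tubes. By Theorem \ref{thm:linear}, there are a multiple $E_1$ of $E$ and linear models $Y_\ell$, on modules $M_\ell$, such that
\begin{equation}\label{eq:sum}
\sigma_{E_1}=\sum_\ell j_\ast[Y_\ell].
\end{equation}

\emph{Step 2: matching the fibers.} Restricting \eqref{eq:sum} to the fiber $V$ of $\N$ gives $\epsilon((E_1)_\ell)=\epsilon(M_\ell)$. By Lemma \ref{lem:modules}(b), in the Grothendieck group of modules,
\begin{equation}\label{eq:abs}
(E_1)_\ell-\Pi(E_1)_\ell=M_\ell-\Pi M_\ell .
\end{equation}
Choose $U$ so large that $E_U=E_1\oplus E_1'$ for a Clifford bundle $E_1'$, and that $U$ contains each $M_\ell$ as a graded $H$-module. As a module, $(E_U)_\ell$ is then
\[
(\Lambda V\otimes M_\ell)\oplus(\Lambda V\otimes U')
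\]
for some graded representation $U'$ of $H$. By Lemma \ref{lem:modules}(d), it is isomorphic to $M_\ell\oplus M_\ell'$, where
\[
M_\ell'=(M_\ell\otimes\Lambda^{>0}V)\oplus(\Lambda V\otimes U').
\]
The module $M_\ell'$ carries the linear model $Y^1_\ell=(Y_\ell\otimes1)\oplus(\hat c\otimes1)$.

Put $E_2=E_1\oplus E_1\oplus E_1'\oplus\Pi E_1'$. In the Grothendieck group,
\begin{align*}
(E_2)_\ell&=(E_1)_\ell-\Pi(E_1)_\ell+(E_U)_\ell+\Pi(E_U)_\ell\\
&=2M_\ell+M_\ell'+\Pi M_\ell',
\end{align*}
where the second line uses \eqref{eq:abs}. Modules are semisimple, so this equality comes from an isomorphism. Thus the entire fiber $(E_2)_\ell$ carries the linear model $Y_\ell\oplus Y_\ell\oplus Y^1_\ell\oplus-Y^1_\ell$, whose class is $2[Y_\ell]$.

\emph{Step 3: transplanting the models.} Write this model in the form \eqref{eq:model}. In the trivialization \eqref{eq:slice}, define
\begin{equation}\label{eq:transplant}
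Z_\ell(x)=Y'(x)+\sum_jic(A_x^{-1}\zeta_jx)\Phi_j .
\end{equation}
For $\xi\perp\mathfrak hx$ we have $\langle A_x\xi,A_x^{-1}\zeta_jx\rangle=0$. So $Z_\ell$ extends by equivariance to an admissible perturbation on a tube. It differs from the model by $O(|x|^2)$. Hence, on a closed tube of some radius $r$, it vanishes nondegenerately on $\ell$ and is invertible elsewhere. Its local class is $2[Y_\ell]$.

Let $A$ be the complement of the open tubes of radius $r$, and let $B=\partial A$. Cutting off the $Z_\ell$ outside these tubes gives a perturbation $Z_0$ of $E_2$ on $W$. Let $d=\tau(Z_0)\in K_G^0(\N|_{A\setminus B})$. By Proposition \ref{prop:local},
\[
2\sigma_{E_1}=\sigma_{E_2}=\sum_\ell2j_\ast[Y_\ell]+j_\ast d .
\]
So $j_\ast d=0$, by \eqref{eq:sum}.

\emph{Step 4: removing the obstruction.} The part of $\N$ over a closed tube retracts properly onto its part over the central orbit. The exact sequence of the closed tubes therefore gives $d=\partial y$ with $y\in\bigoplus_\ell K_H^1(V)$. Let $\iota(w,\xi)=(w,-\xi)$. Since $\sigma_{-Z_0}=-\iota^\ast\sigma_{Z_0}$ as endomorphisms, Lemma \ref{lem:modules}(c) gives
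\[
\tau(Z_0\oplus-Z_0)=d+\iota^\ast d=\partial(y+\iota^\ast y)=0 .
\]
By Theorem \ref{thm:obstruction}, some bundle $E_2\oplus E_2\oplus E_{U_1}\oplus\Pi E_{U_1}$ has an invertible continuous perturbation over $A$ that equals $Z_0\oplus-Z_0\oplus J$ over $B$. Extend it over each tube by
\[
Z_\ell\oplus-Z_\ell\oplus\Big(\cos\theta\,\big(\hat c(x)\oplus-\hat c(x)\big)+\sin\theta\,J\Big).
\]
Here $\theta=\theta(|x|)$ is $0$ for $|x|\le r/2$ and increases to $\pi/2$ at $|x|=r$. The two terms in the last summand anticommute, so this summand is invertible for $x\neq0$.

We now have a continuous perturbation that is invertible off $C$, is smooth near $C$, and vanishes nondegenerately on $C$. By Lemma \ref{lem:approx} and an invariant cutoff function, it can be made smooth without changing it near $C$ or losing invertibility off $C$. This proves (4).

For the last assertion, let $\tau_\ell=\sum_\beta\vartheta(\beta,R_{\ell,\beta})$ be given by the formula in (2). By \eqref{eq:blattner} and Proposition \ref{prop:detect}, we have $\sigma_E=\sum j_\ast\tau_\ell$ rationally. So in Step 1 we may take the $[Y_\ell]$ to be a common multiple of the $\tau_\ell$. In Step 4 we have $y=0$, by Lemma \ref{lem:modules}(c). We may therefore omit the second copy of $E_2$, which carries $-Z_0$. The last summand has local class zero, so the local classes are the required multiples of the $\tau_\ell$.
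\end{proof}

\begin{remark}\label{rem:bounded}
Away from $C$, the perturbation in (4) is built, as in Lemma \ref{lem:approx}, from sections of the kernel of \eqref{eq:anchor}. Near $C$, its summands are given by \eqref{eq:transplant} or anticommute with all of $c(\R^q)$. In both regions the first order part of $D_bZ+ZD_b$ is a combination, with smooth coefficients, of derivatives along $\mathfrak g$. So $D_bZ+ZD_b$ is bounded on basic sections, as required in \cite[Definition 2.12]{PR}.

Also, a perturbation remains admissible when $P$ is enlarged. Hence condition (1) of Theorem \ref{thm:closed} or \ref{thm:main}, if it holds for the bundles defined on one basic manifold $W$, holds for all basic bundles.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[A proper perturbation with no Clifford form]\label{ex:sphere}
Suspend an irrational rotation of $S^2=\mathbb{CP}^1$, and let $E=\Lambda^{0,\ast}\otimes T^{1,0}$. The basic index is $1$, since the invariant holomorphic vector fields are the multiples of $z\partial_z$ and $H^1(\mathbb{CP}^1,T^{1,0})=0$.

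Let $X$ be the rotation field. Then $Z=-ic(X)$ is a proper perturbation, whose critical leaves are the two closed leaves. At both of them $H=S^1$. Let $t$ be its standard character and $\beta$ the generator of the rotation.

At the north pole $E^+=t$ and $E^-=t^2$. At the south pole $E^+=t^{-1}$ and $E^-=t^{-2}$. At both poles the linearization of $Z$ is $Y_\beta\otimes1$ on $E_\beta\otimes R$, with $R=t$ and $R=-t^{-2}$ respectively. Formula \eqref{eq:main} gives
\[
\ind_b(D_b)=\dim\Big[t\sum_{k\ge0}t^{-k}\Big]^{S^1}-\dim\Big[t^{-2}\sum_{k\ge0}t^{-k}\Big]^{S^1}=1-0 .
\]

Neither fiber has a nonzero invariant vector. So the formula of \cite[Theorem 4.12]{PR}, evaluated on the linearization of $Z$ as in \cite[Example 5.3]{PR}, would give $0$. Nor can $Z$ be stably deformed to Clifford form near a pole. The index of its local class contains infinitely many characters, whereas that of $\vartheta(0,R)$ contains finitely many. Thus \cite[Proposition 4.11]{PR} needs an additional hypothesis, such as anticommutation of $Z$ with all of $c(V)$.
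\end{example}

\begin{example}[Existence for every Clifford bundle]
Let a compact connected Lie group $K$ act effectively and isometrically on a closed connected manifold $X$. Suspend a homomorphism from a surface group to $K$ with dense image, and let $E$ come from a $K$-equivariant Clifford bundle on $X$. Leaf closures correspond to $K$-orbits, and bundles on $W$ correspond to $K$-bundles on $X$.

The basic index of $D_b\otimes F$ is the integral over $K$ of the equivariant index. Almost every element of $K$ topologically generates a conjugate of a maximal torus $T$. By the Atiyah--Segal--Singer fixed point formula, the basic index depends only on $F$ near $K\cdot X^T$.

If $X^T$ is finite, Theorem \ref{thm:main} shows that \emph{every} such $E$ has a stabilized multiple with a proper perturbation. If $X^T$ is empty, the perturbation is invertible. For instance, let $SO(3)$ act on $\mathbb{CP}^n$, $n\ge1$, through the irreducible representation of $SU(2)$. The Molino algebra is nonabelian, and we obtain a proper perturbation with $\lfloor n/2\rfloor+1$ critical leaf closures.
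\end{example}

\begin{example}[Multiples are necessary]\label{ex:points}
Let $M$ be an even dimensional spin manifold foliated by points. Then $E=\mathbb S\hot\mathcal W$, where $\mathbb S$ is the spinor bundle and $\mathcal W$ is a graded bundle. Admissible perturbations correspond to bundle maps $\mathcal W^+\to\mathcal W^-$; see \cite{PR1}. By the index theorem, condition (1) of Theorem \ref{thm:main} holds for a nonempty finite set $C$ exactly when $\mathrm{ch}\,\mathcal W^+-\mathrm{ch}\,\mathcal W^-$ lies in the top degree.

Take $M=\mathbb{RP}^3\times S^1$. Let $\mathcal W^+$ be the nontrivial line bundle pulled back from $\mathbb{RP}^3$, and let $\mathcal W^-=\C$. All twisted indices vanish. Suppose that some $E\oplus E'\oplus\Pi E'$ had an admissible perturbation invertible off a finite set. Then $\mathcal W^+$ would be stably trivial off that set, which is impossible because its first Chern class remains nonzero there. So one cannot require $k=1$ in Theorem \ref{thm:main}.
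\end{example}

\end{document}
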